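\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sprt}{\operatorname{sprt}}

\begin{document}

\title{A short proof of space regularity for heat-type operators on Carnot groups with coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cL$ be a heat-type operator built on the generators of a Carnot group, with coefficients that are measurable functions of time. Bramanti proved that a solution of $\cL u=F$ with zero initial value is smooth in space when $F$ is, with estimates in right invariant Sobolev spaces and with $1/2$-H\"older continuity in time. We deduce his results, for weak and for distributional solutions, from a single $L^2$ inequality, proved by one integration by parts and an averaging argument. No fractional regularity, parametrix or induction on the order of the derivatives is needed. The resulting estimates lose no derivatives, and the finite order assumption on distributional solutions is removed.
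\end{abstract}

Fix $T>0$ and a Carnot group $\G=(\mathbb{R}^N,\circ,D_\lambda)$ of step $s$, with left invariant generators $X_1,\dots,X_q$ (the terminology is recalled in Section \ref{sec:carnot}). This note is about the operator
\begin{equation}\label{L}
\cL=\sum_{i,j=1}^q a_{ij}(t)X_iX_j-\partial_t .
\end{equation}
The coefficients $a_{ij}=a_{ji}$ are real measurable functions, and there is $\nu>0$ such that
\begin{equation}\label{ell}
\nu|\xi|^2\le\sum_{i,j=1}^q a_{ij}(t)\xi_i\xi_j\le\nu^{-1}|\xi|^2
\qquad(\xi\in\mathbb{R}^q,\ \text{a.e. }t\in(0,T)).
\end{equation}
Bramanti \cite{B} showed that a solution of $\cL u=F$ which vanishes at $t=0$ inherits the smoothness of $F$ in $x$. His result consists of Sobolev estimates for weak solutions, $1/2$-H\"older estimates in time for their space derivatives, and an extension to distributions \cite[Theorems 2.14, 2.15, 3.3]{B}. We give a short proof of all three parts, in a somewhat stronger form: see Theorems \ref{thm:weak} and \ref{thm:distr}.

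We know of two earlier approaches to regularity of this kind. Krylov \cite{K1} treats much more general operators $\partial_t-\sum L_k^2+L_0$, whose coefficients are measurable in $t$ and have bounded $x$-derivatives of all orders. As in Kohn's proof \cite{Ko} of H\"ormander's theorem \cite{H}, he gains a fraction of a derivative through pseudodifferential commutator estimates and iterates this gain. The proof in \cite{B} builds on the work of Bramanti and Brandolini \cite{BB} on sublaplacians. It gains $1/s$ of a derivative at a time, measured by iterated finite differences, reaches one full derivative through a Marchaud inequality, and continues by induction. Distributions then require a second argument, based on a parametrix for an auxiliary elliptic operator. The survey \cite{B2} compares the methods of \cite{H}, \cite{Ko} and \cite{BB}.

Our proof does not gain regularity step by step. We prove directly that, for $V\Subset U$ and any distribution $v$ with zero initial value,
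\begin{equation}\label{intro}
\|v\|_{L^2((0,T)\times V)}\le c\left\{\|\cL v\|_{L^2((0,T)\times U)}+[v]_{m,U}\right\},
\end{equation}
where $[v]_{m,U}$ is a norm of arbitrary negative order $-m$ in $x$. The reason is the following. A function differs from its average at scale $\varepsilon$ by at most $c\varepsilon\|\nabla_Xv\|$. The average is controlled by the negative norm, while the energy inequality bounds $\nabla_Xv$ by $v$ and $\cL v$, so the error can be absorbed. Now a right invariant derivative of $u$, of any order, is again a distribution with zero initial value, and $\cL$ maps it to the same derivative of $F$. Thus (\ref{intro}) applies to all these derivatives at once.

The use of right invariant derivatives and of mollifiers which commute with $\cL$ is taken from \cite{BB,B}. Estimates with an arbitrary negative norm on the right appear in \cite{K1}, where they are a consequence of the subelliptic theory. Our other tools are classical too, and we prove them in the form we need. Lemma \ref{lem:rho} is Krener's argument \cite{Kr} for Chow's theorem. The comparison of a function with its average is the pseudo-Poincar\'e inequality familiar from proofs of Nash's inequality on groups \cite{R,SC}. The absorption along a sequence of domains is a standard device, see for instance \cite{GG}. What we add is the observation that these tools give (\ref{intro}) directly, and that nothing more is required.

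Coefficients that are only measurable in time arise in filtering and in stochastic PDEs; see \cite{K1,K2}. For stationary systems on Carnot groups, hypoellipticity has also been derived from energy estimates by Capogna and Garofalo \cite{CG} in step two and by Shores \cite{S} in any step, by means of fractional difference quotients.

\section{Background on Carnot groups}\label{sec:carnot}

The elementary facts listed here can be found in \cite[Chap.~1]{BLU}. The Lie group $\G=(\mathbb{R}^N,\circ)$ has identity $0$ and carries the automorphisms
\[
D_\lambda x=(\lambda^{\alpha_1}x_1,\dots,\lambda^{\alpha_N}x_N),\qquad \lambda>0,
\]
with integer exponents $1\le\alpha_i\le s$. We put $Q=\sum\alpha_i$. Lebesgue measure is preserved by left translations, right translations and inversion. The vector fields $X_1,\dots,X_q$ are left invariant and $1$-homogeneous, and their commutators of length at most $s$ span $\mathbb{R}^N$ at every point. As in \cite{B} we assume $q<N$, so that $s\ge2$.

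Let $X_i^R$ be the right invariant field equal to $X_i$ at the origin, and let $e_i(\tau)=\operatorname{Exp}(\tau X_i)$. Then $D_\lambda e_i(\tau)=e_i(\lambda\tau)$. The flow of $X_i$ is $x\mapsto x\circ e_i(\tau)$ and that of $X_i^R$ is $x\mapsto e_i(\tau)\circ x$. Consequently all these fields are formally skew-adjoint, and
\begin{equation}\label{comm}
X_iX_j^R=X_j^RX_i .
\end{equation}

For a word $I=(i_1,\dots,i_k)$ in $\{1,\dots,q\}$ write $|I|=k$ and $X_I^R=X_{i_1}^R\cdots X_{i_k}^R$. For an open set $U\subseteq\G$, the space $W^{k,2}_{X^R}(U)$ consists of the functions $f$ with $X_I^Rf\in L^2(U)$ for $0\le|I|\le k$. For functions on $U_T=(0,T)\times U$ we set
\[
\|f\|_U=\|f\|_{L^2(U_T)},\qquad \|f\|_{k,U}=\sum_{0\le|I|\le k}\|X_I^Rf\|_U .
\]
The latter is the norm of $L^2((0,T),W^{k,2}_{X^R}(U))$. We omit $U$ when $U=\G$, and write $\nabla_Xf=(X_1f,\dots,X_qf)$.

The commutators of the $X_i^R$ of length at most $s$ also span $\mathbb{R}^N$ everywhere. So every smooth vector field, in particular $X_i$ or $\partial_{x_i}$, has the form $\sum_{|I|\le s}b_IX_I^R$ with $b_I\in C^\infty(\G)$. By the Leibniz rule, for bounded $U$,
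\begin{equation}\label{convert}
\|X_if\|_{k,U}\le c\|f\|_{k+s,U},\qquad
\|\partial_x^\beta f\|_U\le c\|f\|_{s|\beta|,U}.
\end{equation}

The next lemma provides our averaging kernel. Its support need not contain the origin.

\begin{lemma}\label{lem:rho}
There are indices $i_1,\dots,i_N\in\{1,\dots,q\}$, a constant $\Lambda$ and a function $\rho\in C_0^\infty(\G)$, with $\rho\ge0$ and $\int\rho=1$, such that every $y\in\sprt\rho$ can be written as
\[
y=e_{i_1}(\tau_1)\circ\dots\circ e_{i_N}(\tau_N),\qquad |\tau_1|+\dots+|\tau_N|\le\Lambda .
\]
\end{lemma}

\begin{proof}
Let $d\le N$ be the largest integer such that some map of the form $\Phi(\tau)=e_{i_1}(\tau_1)\circ\dots\circ e_{i_d}(\tau_d)$ has rank $d$ at some point. A small ball around that point is embedded by $\Phi$ onto a $d$-dimensional submanifold $\Sigma$. If some $X_i$ were not tangent to $\Sigma$ at $\Phi(\tau)$, with $\tau$ in the ball, then $(\tau,\sigma)\mapsto\Phi(\tau)\circ e_i(\sigma)$ would have rank $d+1$ at $(\tau,0)$. Hence all the $X_i$, and therefore all their commutators, are tangent to $\Sigma$. So $d=N$, the set $\Sigma$ is open, and we may take $\rho$ supported in $\Sigma$.
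\end{proof}

We fix this $\rho$ and put $\rho_\varepsilon(x)=\varepsilon^{-Q}\rho(D_{1/\varepsilon}x)$ for $0<\varepsilon\le1$. This function has integral $1$, its support $D_\varepsilon(\sprt\rho)$ shrinks to the origin as $\varepsilon\to0$, and
\begin{equation}\label{rho}
\|\rho_\varepsilon\|_{C^m}\le c\,\varepsilon^{-Q-sm}.
\end{equation}

\section{Regularity estimates for operators with $t$-measurable coefficients}

In this section $U\subset\G$ is a bounded open set and $m\ge0$ is an integer. Constants may depend on $\G$, $\nu$, the open sets and the orders of differentiation involved, but not on $T$. We work in a class of distributions which is stable under differentiation in $x$.

\begin{definition}
Let $E=\{f\in W^{1,2}(0,T):f(0)=0\}$. We denote by $\cD'(U,E)$ the space of continuous linear maps $\phi\mapsto\langle v,\phi\rangle$ from $\cD(U)=C_0^\infty(U)$ to $E$, and define $\cD'(U,L^2(0,T))$ in the same way. Space derivatives are defined by transposition, while $\partial_t$ and $a_{ij}$ act on the values $\langle v,\phi\rangle$. Thus, for $v\in\cD'(U,E)$, the element $\cL v$ of $\cD'(U,L^2(0,T))$ is given by
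\begin{equation}\label{defL}
\langle\cL v,\phi\rangle=\sum_{i,j=1}^qa_{ij}\langle v,X_jX_i\phi\rangle-\frac{d}{dt}\langle v,\phi\rangle .
\end{equation}
We also set
\[
[v]_{m,U}=\sup\left\{\|\langle v,\phi\rangle\|_{L^2(0,T)}:\phi\in C_0^\infty(U),\ \|\phi\|_{C^m}\le1\right\}.
\]
\end{definition}

A function $v(t,x)$ is identified with the map $\phi\mapsto\int v(\cdot,x)\phi(x)\,dx$. We put $\|v\|_U=\infty$ if $v$ is not given by a function in $L^2(U_T)$. Each estimate below therefore includes the assertion that its left side is finite whenever its right side is. Directly from the definition,
\begin{equation}\label{neg}
[v]_{0,U}\le|U|^{1/2}\|v\|_U,\qquad [X_I^Rv]_{m+|I|,U}\le c\,[v]_{m,U}.
\end{equation}

The two lemmas that follow concern smooth maps $x\mapsto v(\cdot,x)$ from $U$ to $E$. For such $v\in C^\infty(U,E)$ all space derivatives are continuous on $[0,T]\times U$, and $v$ is absolutely continuous in $t$, so the usual rules of calculus apply.

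\begin{lemma}[Energy inequality]\label{lem:energy}
If $v\in C^\infty(U,E)$ and $\eta\in C_0^\infty(U)$, then
\[
\nu\|\nabla_X(\eta v)\|^2\le\nu^{-1}\|v\nabla_X\eta\|^2+\|\eta v\|\,\|\eta\cL v\| .
\]
\end{lemma}

\begin{proof}
Since $v(0,\cdot)=0$, integration by parts gives
\[
-\int_{U_T}\eta^2v\,\cL v=\frac12\int_U\eta^2v(T,\cdot)^2+\int_{U_T}\sum_{i,j}a_{ij}X_i(\eta^2v)X_jv .
\]
As $a_{ij}=a_{ji}$, the last integrand equals
\[
\sum_{i,j}a_{ij}X_i(\eta v)X_j(\eta v)-v^2\sum_{i,j}a_{ij}X_i\eta\,X_j\eta .
\]
Now use (\ref{ell}) and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}[Averaging inequality]\label{lem:average}
There is $c=c(U,m,\G)$ such that, for $v\in C^\infty(U,E)$, $\eta\in C_0^\infty(U)$ and $0<\varepsilon\le1$,
\[
\|\eta v\|\le\Lambda\varepsilon\|\nabla_X(\eta v)\|+c\,\varepsilon^{-Q-sm}\|\eta\|_{C^m}[v]_{m,U}.
\]
\end{lemma}

\begin{proof}
Let $w=\eta v$, extended by zero, and $R_yw(t,x)=w(t,x\circ y)$. The operators $R_y$ are isometries of $L^2(\G_T)$ and $R_{y\circ z}=R_yR_z$. Hence
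\[
\|R_{y\circ z}w-w\|\le\|R_yw-w\|+\|R_zw-w\| .
\]
Integrating along the flow of $X_i$ gives $\|R_{e_i(\tau)}w-w\|\le|\tau|\,\|X_iw\|$. By Lemma \ref{lem:rho}, every $y\in\sprt\rho_\varepsilon$ is a product of factors $e_{i_l}(\varepsilon\tau_l)$ with $\sum|\tau_l|\le\Lambda$, so that $\|R_yw-w\|\le\Lambda\varepsilon\|\nabla_Xw\|$. By Minkowski's inequality the average
\[
Sw(t,x)=\int\rho_\varepsilon(y)\,w(t,x\circ y)\,dy=\int\rho_\varepsilon(x^{-1}\circ z)\,\eta(z)\,v(t,z)\,dz
\]
satisfies $\|w-Sw\|\le\Lambda\varepsilon\|\nabla_Xw\|$.

The last integral is the pairing of $v$ with a test function in $C_0^\infty(U)$. Since the group law is smooth and $U$ is bounded, (\ref{rho}) gives
\[
\|Sw(\cdot,x)\|_{L^2(0,T)}\le c\,\varepsilon^{-Q-sm}\|\eta\|_{C^m}[v]_{m,U}\qquad(x\in U).
\]
The claim follows from $\|w\|=\|w\|_U\le\|w-Sw\|+\|Sw\|_U$.
\end{proof}

Combining the two lemmas we obtain the main estimate.

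\begin{proposition}\label{prop:main}
Let $V\Subset U$ be open. There is $c=c(V,U,m,\G,\nu)$ such that every $v\in\cD'(U,E)$ satisfies
\begin{equation}\label{main}
\|v\|_V+\|\nabla_Xv\|_V\le c\left\{\|\cL v\|_U+[v]_{m,U}\right\}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $B=\|\cL v\|_U+[v]_{m,U}$ is finite.

\emph{Step 1: $v\in C^\infty(U,E)$.} Let $2r$ be the Euclidean distance from $V$ to $\partial U$. Put $V_0=V$ and
\[
V_j=\{x:\operatorname{dist}(x,V)<(1-2^{-j})r\}\qquad(j\ge1).
\]
These sets lie in one compact subset of $U$, so the sequence $A_j=\|v\|_{V_j}$ is bounded. Take standard cutoff functions $\eta_j\in C_0^\infty(V_{j+1})$ with
\[
0\le\eta_j\le1,\qquad \eta_j=1\text{ on }V_j,\qquad|\nabla_X\eta_j|\le c\,2^j,\qquad\|\eta_j\|_{C^m}\le c\,2^{jm}.
\]
Lemma \ref{lem:energy} gives
\begin{equation}\label{cacc}
\|\nabla_X(\eta_jv)\|\le c\,(2^jA_{j+1}+B).
\end{equation}
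Inserting this in Lemma \ref{lem:average}, we find $c_0\ge1$ such that, for all $j\ge0$ and $0<\varepsilon\le1$,
\[
A_j\le\|\eta_jv\|\le c_0\,\varepsilon\,2^jA_{j+1}+c_0\,\varepsilon^{-Q-sm}\,2^{jm}B .
\]
Let $b=2^{Q+sm+m}$ and choose $\varepsilon=2^{-j}/(2bc_0)$. Then
\[
A_j\le\frac{A_{j+1}}{2b}+c_1b^jB,\qquad c_1=c_0(2bc_0)^{Q+sm}.
\]
Using this for $j=1,\dots,n$ we get
\[
A_1\le\frac{A_{n+1}}{(2b)^n}+2bc_1B\sum_{j=1}^n2^{-j}.
\]
Letting $n\to\infty$ gives $\|v\|_V\le A_1\le2bc_1B$. The bound on $\|\nabla_Xv\|_V$ now follows from (\ref{cacc}) with $j=0$.

\emph{Step 2: the general case.} Fix an open set $W$ with $V\Subset W\Subset U$. For small $\delta>0$ define $v_\delta=\rho_\delta*v$ on $W$ by
\[
v_\delta(\cdot,x)=\left\langle v,\ z\mapsto\rho_\delta(x\circ z^{-1})\right\rangle .
\]
The test function belongs to $\cD(U)$ and depends smoothly on $x\in W$, so $v_\delta\in C^\infty(W,E)$. For $\phi\in C_0^\infty(W)$ we have
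\[
\langle v_\delta,\phi\rangle=\langle v,\phi^\delta\rangle,\qquad\text{where }\ \phi^\delta(z)=\int\rho_\delta(y)\,\phi(y\circ z)\,dy .
\]
The function $\phi^\delta$ is an average of left translates of $\phi$ by elements which tend to $0$. Therefore
\[
X_i(\phi^\delta)=(X_i\phi)^\delta,\qquad\|\phi^\delta\|_{C^m}\le c\|\phi\|_{C^m},\qquad\phi^\delta\to\phi\ \text{ in }\cD(U),
\]
with $c$ independent of $\delta$. The first property and (\ref{defL}) give $\cL v_\delta=\rho_\delta*\cL v$, whence $\|\cL v_\delta\|_W\le\|\cL v\|_U$ by Minkowski's inequality. The second gives $[v_\delta]_{m,W}\le c[v]_{m,U}$. So Step 1, applied to $V\Subset W$, yields
\[
\|v_\delta\|_V+\|\nabla_Xv_\delta\|_V\le cB .
\]
Along a sequence $\delta\to0$, both $v_\delta$ and $\nabla_Xv_\delta$ converge weakly in $L^2(V_T)$. By the third property the limits are $v$ and $\nabla_Xv$, and (\ref{main}) follows by weak lower semicontinuity of the norm.
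\end{proof}

\begin{theorem}[Regularity in $x$ and $t$]\label{thm:local}
Let $V\Subset U$ be open, let $u\in\cD'(U,E)$ and $F=\cL u$, and put $B_k=\|F\|_{k,U}+[u]_{m,U}$. The following hold for all integers $k,l\ge0$.

(i) If $B_k<\infty$, then
\[
\|u\|_{k,V}+\sum_j\|X_ju\|_{k,V}\le cB_k .
\]

(ii) If $B_{k+s}<\infty$, then
\[
\|u_t\|_{k,V}+\sum_{i,j}\|X_iX_ju\|_{k,V}\le cB_{k+s},
\]
the equation $\cL u=F$ holds a.e. in $V_T$, and
\begin{equation}\label{ftc}
u(t,\cdot)=\int_0^tu_t(\tau,\cdot)\,d\tau\quad\text{in }W^{k,2}_{X^R}(V),\qquad0\le t\le T .
\end{equation}

(iii) Let $h=s(n+1)$, where $n$ is the least integer greater than $l+N/2$. If $B_h<\infty$, then
\[
\|u_t\|_{L^2((0,T),C^l(\overline V))}+\sup_{0\le t_1<t_2\le T}\frac{\|u(t_2,\cdot)-u(t_1,\cdot)\|_{C^l(\overline V)}}{|t_2-t_1|^{1/2}}\le cB_h .
\]
\end{theorem}

\begin{proof}
(i) Let $|I|\le k$ and $v=X_I^Ru$, an element of $\cD'(U,E)$. By (\ref{comm}) and (\ref{neg}),
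\[
\cL v=X_I^RF,\qquad X_jv=X_I^RX_ju,\qquad[v]_{m+|I|,U}\le c[u]_{m,U}.
\]
Apply Proposition \ref{prop:main} to $v$, with $m+|I|$ in place of $m$, and sum over $I$.

(ii) By (\ref{convert}) and (i), $\|X_iX_ju\|_{k,V}\le c\|X_ju\|_{k+s,V}\le cB_{k+s}$. The identity $u_t=\sum a_{ij}(t)X_iX_ju-F$ then gives the bound on $u_t$, and is an identity in $L^2(V_T)$. The two sides of (\ref{ftc}) have the same pairing with every $\phi\in C_0^\infty(V)$, because $\langle u,\phi\rangle\in E$.

(iii) Take an open set $W$ with $V\Subset W\Subset U$. The Euclidean Sobolev embedding $W^{n,2}(W)\to C^l(\overline V)$, together with (\ref{convert}) and with (ii) on $W$, gives
\[
\|u_t\|_{L^2((0,T),C^l(\overline V))}\le c\|u_t\|_{sn,W}\le cB_h .
\]
So (\ref{ftc}) holds in $C^l(\overline V)$, and the Cauchy--Schwarz inequality on $(t_1,t_2)$ gives the H\"older bound.
\end{proof}

It remains to put this in the form used in \cite{B}. A \emph{weak solution} of $\cL u=F$, with $F\in L^2((0,T),L^2_{loc}(\G))$, is a function $u\in W^{1,2}((0,T),L^2_{loc}(\G))$ which satisfies the equation in the sense of (\ref{defL}) for all $\phi\in C_0^\infty(\G)$. For $\zeta,\zeta_1\in C_0^\infty(\G)$, the notation $\zeta\prec\zeta_1$ means that $0\le\zeta\le\zeta_1\le1$ and $\zeta_1=1$ on $\sprt\zeta$. Membership in a space of $C^\infty$-valued functions of $t$ means membership in the corresponding space of $C^l$-valued functions for every $l$.

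\begin{theorem}[Weak solutions]\label{thm:weak}
Let $u$ be a weak solution of $\cL u=F$ with $u(0,\cdot)=0$, let $\zeta\prec\zeta_1$, and for $k=0,1,2,\dots$ put
\[
M_k=\|\zeta_1F\|_{L^2((0,T),W^{k,2}_{X^R}(\G))}+\|\zeta_1u\|_{L^2(\G_T)}.
\]

(i) If $M_k<\infty$, then $\zeta u\in L^2((0,T),W^{k,2}_{X^R}(\G))$ and
\[
\|\zeta u\|_{L^2((0,T),W^{k,2}_{X^R}(\G))}\le c(k,\zeta,\zeta_1,\G,\nu)\,M_k .
\]

(ii) If $F\in L^2((0,T),W^{k+s,2}_{X^R,loc}(\G))$, then $u\in W^{1,2}((0,T),W^{k,2}_{X^R,loc}(\G))$. Moreover $u$ is a strong solution: $X_ju,\,X_iX_ju\in L^2((0,T),L^2_{loc}(\G))$ and the equation holds a.e. For $|I|\le k$, the derivative $X_I^Ru$ belongs to $C^0([0,T],L^2_{loc}(\G))$ and vanishes at $t=0$.

(iii) For every multiindex $\beta$ there are an integer $h=h(\beta,\G)$ and a constant $c=c(\beta,\zeta,\zeta_1,\G,\nu)$ such that, if $M_h<\infty$, then for all $x\in\G$ and $t,t_1,t_2\in[0,T]$
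\begin{align*}
\left|\zeta(x)\left[\partial_x^\beta u(t_2,x)-\partial_x^\beta u(t_1,x)\right]\right|&\le cM_h|t_2-t_1|^{1/2},\\
\left|\zeta(x)\,\partial_x^\beta u(t,x)\right|&\le cM_h\,t^{1/2}.
\end{align*}

(iv) If $\zeta_1F\in L^2((0,T),C^\infty(\G))$, then $\zeta u\in C^0([0,T],C^\infty(\G))$ and $\zeta u_t\in L^2((0,T),C^\infty(\G))$.
\end{theorem}

\begin{proof}
Let $U=\{\zeta_1>1/2\}$ and $V=\{\zeta_1>3/4\}$. Then $\sprt\zeta\subset V\Subset U$ and $u\in\cD'(U,E)$. The function $1/\zeta_1$ and each of its derivatives are bounded on $U$, so by (\ref{neg})
\[
\|F\|_{k,U}+[u]_{0,U}\le cM_k .
\]
We now use Theorem \ref{thm:local} with $m=0$. Its part (i) gives (i), since $\|\zeta u\|_k\le c\|u\|_{k,V}$. Its part (iii), together with $u(0,\cdot)=0$, gives (iii) and (iv). Its part (ii), including (\ref{ftc}), gives (ii) when applied to arbitrary balls $V\Subset U$.
\end{proof}

\begin{remark}
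Part (i) contains \cite[Theorem 2.14]{B}, which assumes $M_{k+s^2-1}<\infty$ and has $M_{k+s-1}$ on the right. Parts (ii)--(iv) contain \cite[Theorem 2.15]{B}. In particular, that theorem obtains $u\in W^{1,2}((0,T),W^{k+2s,2}_{X^R,loc}(\G))$ from $k+s^2+2s-1$ derivatives of $F$. Part (ii) requires $k+3s$, which is fewer because $s\ge2$.
\end{remark}

\section{Smoothness of distributional solutions}

Theorem \ref{thm:local} was proved for distributions, so we only have to check that it covers the class introduced in \cite[Definition 3.1]{B}.

\begin{definition}
Let $\Omega\subseteq\G$ be open. For $u\in\cD'(\Omega_T)$ and $\phi\in\cD(\Omega)$, let $u_\phi$ be the distribution $\psi\mapsto\langle u,\phi\otimes\psi\rangle$ on $(0,T)$. We write $u\in L^2((0,T),\cD'(\Omega))$ if every $u_\phi$ is in $L^2(0,T)$, and $u\in W^{1,2}((0,T),\cD'(\Omega))$ if every $u_\phi$ is in $W^{1,2}(0,T)$. In the latter case, $u(0,\cdot)=0$ means that $u_\phi(0)=0$ for all $\phi$, and $u$ is called a distributional solution of $\cL u=F\in L^2((0,T),\cD'(\Omega))$ if, for all $\phi$,
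\[
\sum_{i,j=1}^qa_{ij}\,u_{X_jX_i\phi}-\frac{d}{dt}u_\phi=F_\phi\quad\text{a.e. in }(0,T).
\]
\end{definition}

In \cite[Theorem 3.3]{B} it is assumed in addition that $u=\partial_x^\beta g$ for some $g\in W^{1,2}((0,T),L^1_{loc}(\Omega))$, and the initial condition is understood as $g(0,\cdot)=0$. This implies $u(0,\cdot)=0$ in the sense above. We do not need the additional assumption.

\begin{theorem}\label{thm:distr}
Let $\Omega\subset\G$ be a bounded open set, and let $u$ be a distributional solution of $\cL u=F$ in $\Omega_T$ with $u(0,\cdot)=0$. If $F\in L^2((0,T),C^\infty(\overline\Omega))$, then for every open set $\Omega'\Subset\Omega$
\[
u\in C^{0,1/2}([0,T],C^\infty(\overline{\Omega'}))\qquad\text{and}\qquad u_t\in L^2((0,T),C^\infty(\overline{\Omega'})).
\]
\end{theorem}

\begin{proof}
Choose an open set $U$ with $\Omega'\Subset U\Subset\Omega$. Consider the linear map $\phi\mapsto u_\phi$ from the Fr\'echet space of smooth functions supported in $\overline U$ to $E$. Its graph is closed: if $\phi_n\to\phi$ and $u_{\phi_n}\to f$ in $E$, then for every $\psi\in\cD(0,T)$
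\[
\int_0^Tf\psi\,dt=\lim_{n\to\infty}\langle u,\phi_n\otimes\psi\rangle=\int_0^Tu_\phi\psi\,dt .
\]
By the closed graph theorem the map is continuous, that is, $\|u_\phi\|_E\le C\|\phi\|_{C^m}$ for some $C$ and $m$. Hence $u\in\cD'(U,E)$ and $[u]_{m,U}<\infty$. Also $\|F\|_{k,U}<\infty$ for every $k$.

Theorem \ref{thm:local}(iii) thus applies with $V=\Omega'$ and every $l$. It gives a function with the stated regularity which agrees with $u$ on all products $\phi\otimes\psi$, with $\phi\in\cD(\Omega')$ and $\psi\in\cD(0,T)$. These products span a dense subspace of $\cD(\Omega'_T)$, so the function equals $u$ in $\Omega'_T$.
\end{proof}

\end{document}
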